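# Derivations and Holomorphic Curves in Semi-Abelian Varieties

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

The Zariski closure of an entire curve in an abelian variety is a translate of a subgroup. This theorem goes back to Bloch [Bl] and was completed by Ochiai [Oc], Kawamata [Ka] and Green–Griffiths [GG]. Noguchi [No1] extended it to semi-abelian varieties and to the punctured disk. Siu and Yeung [SY] proved Lang's Conjecture that an entire curve in an abelian variety omitting an ample divisor is constant, and Noguchi [No2] treated arbitrary divisors in semi-abelian varieties. Dethloff and Lu [DL] reproved these results and added a big Picard theorem for curves omitting a divisor.

The shortest earlier proof we know is that of [No2], which deals with entire curves. It forms jets of the Zariski closure of a jet lift and brings in the divisor through the Wronskian of Siu and Yeung. It then quotes Nevanlinna theory to show that a projection of these jets is not generically finite. Jet projections are also used for the Second Main Theorems in [NWY] and, recently, in [Wa]. In [DL], Nevanlinna theory is replaced by an Ahlfors Lemma on logarithmic Demailly–Semple bundles, which first have to be constructed.

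The purpose of this paper is to prove the main theorems of [DL], Theorems 5.1 and 5.3 there, in full and without jet spaces, Wronskians, curvature or Nevanlinna theory. Both follow from one statement. *If a curve $f$ omits a divisor $D$ and does not extend over a puncture, then some one-parameter group preserves both the Zariski closure $X$ of $f$ and $X\cap D$.*

In section 1 we attach to the derivative of a curve a differential field $K$ of meromorphic functions. We show, by estimates for subharmonic functions, that the curve extends if its coordinates lie in $K$. In section 2 we observe that otherwise some derivation over $K$ moves the curve. By linear algebra this derivation can be taken to act as a constant vector field, which generates the required group. The appendix shows that section 1 also gives the degeneracy and extension statements for logarithmic jet bundles, Theorem 4.3 b), c) of [DL]. We neither use nor reconstruct the pseudometric of part a) of that theorem.

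Several ideas are borrowed. The passage to constant vector fields is the mechanism of Ax [Ax] and of Kolchin's theory of logarithmic derivatives [Ko]; see [Pi] for a recent account. The growth argument descends from Borel [Bo]. Bounding logarithmic forms by logarithmic derivatives of rational functions is the usual first step towards the lemma on the logarithmic derivative [No1], and [DLSZ] gives a related extension criterion by Nevanlinna theory. Theta functions on semi-abelian varieties, the last step of our Main Lemma (a second derivative of $\log\theta$ is constant on $X$) and the reduction by stabilizers are taken from [No2]. What we add is the field $K$, the direct extension criterion, and the use of the single function $(\log\theta\circ f)'\in K$ in place of the Wronskian and its jets.

## 1 An extension criterion

We put the puncture at infinity. Let $\Gamma=\{t\in\mathbf C:|t|>1/2\}$, and let $\mathcal M$ be the field of meromorphic functions on $\Gamma$. For a holomorphic function or vector $a$ on $\Gamma$, set
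$$\|a\|_r=\max_{1\le |t|\le r}|a(t)|.$$
Throughout, $r\ge2$ and $0<\delta\le1$. The letter $C$ denotes positive constants, which may depend on the given functions but not on $r$, $\delta$ or the point considered. By the maximum principle, to estimate $\|a\|_r$ up to an additive constant it suffices to estimate $a$ on $|t|=r$.

### 1.1 Logarithmic derivatives

**Lemma 1.1** *Let $a\not\equiv0$ be holomorphic on $\Gamma$. If $|t_0|=r$, the mean value of $|a'/a|$ over the disk $|t-t_0|<\delta/2$ is at most*
$$C\,r^2\delta^{-3}\log\big(r+\|a\|_{r+\delta}\big).$$

**Proof** Put $w(z)=\log|a(t_0+\delta z)|$ and $I=\int_{|z|<1}|w|$, where integrals are taken with respect to area. Let $z_1,\dots,z_N$ be the zeros of $a(t_0+\delta z)$ in $|z|<3/4$, counted with multiplicity. Fix a smooth function $\chi\ge0$ with compact support in the unit disk and equal to $1$ on $|z|\le3/4$. Green's formula gives
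$$2\pi N\le\int w\,\Delta\chi\le CI.$$
So the function $w-\sum\log|z-z_j|$, which is harmonic on $|z|<3/4$, has $L^1$ norm at most $CI$ there. Its gradient is therefore at most $CI$ on $|z|\le1/2$. As $1/|z|$ is locally integrable, we get $\int_{|z|<1/2}|\nabla w|\le CI$. Since $|\nabla w|=\delta|a'/a|$, the mean value in question is at most $C\delta^{-1}I$.

The mean of $\log|a|$ over $|t|=s$ is a convex function of $\log s$, so it is at least $-C(1+\log s)$ for $s\ge1$. Using $|x|=2\max(x,0)-x$, we obtain
$$\delta^2I\le\int_{1\le|t|\le r+\delta}\big|\log|a|\big|\le Cr^2\log\big(r+\|a\|_{r+\delta}\big).\qquad\square$$

### 1.2 Moderate functions

Fix a holomorphic map $v:\Gamma\to\mathbf C^d$, and put $M(r)=r+\|v\|_r$.

**Definition 1.2** A holomorphic function $a$ on $\Gamma$ is *moderate* if there is a constant $C$ such that
$$\|a\|_r\le\big(M(r+\delta)/\delta\big)^C\quad\text{for all } r\ge2,\ 0<\delta\le1 .$$
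We denote by $K(v)\subset\mathcal M$ the set of quotients of moderate functions.

Since $M(r+\delta)/\delta\ge2$, constant factors and summands can be absorbed in the exponent.

**Lemma 1.3** *$K(v)$ is a field containing $\mathbf C$ and the components of $v$. It is stable under $d/dt$ and algebraically closed in $\mathcal M$.*

**Proof** The moderate functions form a ring containing $\mathbf C$ and the components of $v$. This ring is stable under $d/dt$, by Cauchy's estimate on disks of radius $\delta/2$.

If $\varphi\in\mathcal M$ is algebraic over $K(v)$, there is a moderate $a\not\equiv0$ such that $a\varphi$ satisfies a monic equation with moderate coefficients $c_i$. Then $|a\varphi|\le1+\max|c_i|$. So $a\varphi$ is holomorphic and moderate, and $\varphi\in K(v)$. $\square$

### 1.3 Curves in log-manifolds

Let $\bar W$ be a projective manifold, $S$ a simple normal crossing divisor, and $W=\bar W\setminus S$. Fix a Hermitian metric on the logarithmic tangent bundle $T_{\bar W}(-\log S)$. For a holomorphic map $g:\Gamma\to W$, let $|g'|$ be the length of $g'$ in this metric.

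**Proposition 1.4** *Assume that*

(i) *$|v|\le C|g'|^m$ on $\Gamma$, for some integer $m\ge1$;*

(ii) *$\varphi\circ g\in K(v)$ for every rational function $\varphi$ on $\bar W$ which is regular at some point of $g(\Gamma)$.*

*Then $g$ extends to a holomorphic map $\Gamma\cup\{\infty\}\to\bar W$, and $v=O(|t|^{-m})$ at infinity.*

**Proof** At a point of $\bar W$, choose rational local coordinates $y_1,\dots,y_n$ centered there, with $S=\{y_1\cdots y_l=0\}$. Put $\psi_i=y_i$ for $i\le l$ and $\psi_i=1+y_i$ for $i>l$. On a Zariski neighborhood $U$ of the point, the $\psi_i$ are units outside $S$ and the $d\psi_i/\psi_i$ form a frame of $\Omega^1_{\bar W}(\log S)$.

Cover $\bar W$ by finitely many compact sets, each contained in such a $U$, and discard those which miss $g(\Gamma)$. Then $|g'|$ is bounded by a constant times a finite sum of terms $|(\psi\circ g)'/(\psi\circ g)|$. By (ii), each $\psi\circ g$ is a quotient of nonzero moderate functions. So (i) gives finitely many moderate $a_k\not\equiv0$ such that, outside a discrete set,
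$$|v|^{1/m}\le C\sum_k|a_k'/a_k|.\tag{1.1}$$

The left side is subharmonic. The sub-mean value inequality and Lemma 1.1, applied with $\delta/2$ in place of $\delta$, give
$$|v(t)|^{1/m}\le Cr^2\delta^{-3}\log\big(M(r+\delta)/\delta\big)\quad\text{for }|t|=r.$$
Since $(\log x)^m\le Cx^{1/2}$ for $x\ge1$, it follows that
$$M(r)\le(r/\delta)^C\,M(r+\delta)^{1/2}.$$
Apply this at the radii $r_j=r+1-2^{-j}$, with $\delta=r_{j+1}-r_j=2^{-j-1}$. For every $J$ we get
$$\log M(r)\le C\sum_{j<J}2^{-j}(\log r+j)+2^{-J}\log M(r+1).$$
Letting $J\to\infty$, we find $M(r)\le r^C$.

Thus moderate functions have polynomial growth, and every element of $K(v)$ is meromorphic at infinity. By (ii), this applies to the affine coordinates of $g$ in a projective embedding of $\bar W$. So $g$ extends. Finally, $a_k'/a_k=O(1/|t|)$, and (1.1) gives the bound for $v$. $\square$

## 2 The theorems of Bloch and Lang

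### 2.1 Statement of the results

Let $G$ be a semi-abelian variety, that is, a commutative algebraic group with an exact sequence
$$0\to T=(\mathbf C^*)^\ell\to G\xrightarrow{\ p\ }A\to0,$$
where $A$ is an abelian variety. Let $\exp:\mathbf C^n\to G$ be the universal covering and $\Lambda$ its kernel. We write $x_1,\dots,x_n$ for linear coordinates on $\mathbf C^n$, and $\partial_j=\partial/\partial x_j$. Rational functions on $G$ are regarded as $\Lambda$-periodic meromorphic functions on $\mathbf C^n$.

We use the following standard facts.

- The map $p$ is a Zariski locally trivial principal $T$-bundle. The associated $(\mathbf P^1)^\ell$-bundle $\bar G$ is projective, and $S=\bar G\setminus G$ has simple normal crossings. The forms $dx_j$ are a frame of $\Omega^1_{\bar G}(\log S)$ (see [Ii]).
- Connected algebraic subgroups of $G$, and quotients of $G$ by them, are semi-abelian.
- For a Zariski closed set $Z\subset G$, the stabilizer $\operatorname{St}(Z)=\{a\in G:Z+a=Z\}$ is an algebraic subgroup. We denote its identity component by $\operatorname{St}^0(Z)$.

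Let $D\subset G$ be a reduced algebraic divisor, possibly empty. For a holomorphic curve $f$ in $G$, let $X(f)$ be the Zariski closure of its image in $G$, which is irreducible. Let $\Delta$ be the unit disk and $\Delta^*=\Delta\setminus\{0\}$.

**Theorem 2.1** ([DL], Theorem 5.1)

a) *If $f:\mathbf C\to G$ is holomorphic, then $X(f)$ is a translate of an algebraic subgroup.*

b) *If $f:\mathbf C\to G\setminus D$ is holomorphic, then $X(f)\cap D=\emptyset$.*

**Theorem 2.2** ([DL], Theorem 5.3) *Let $f:\Delta^*\to G$ be a holomorphic map which has no holomorphic extension $\Delta\to\bar G$. Let $G'=\operatorname{St}^0(X(f))$ be the largest connected algebraic subgroup whose translates foliate $X(f)$.*

a) *$G'$ has positive dimension.*

b) *If $f$ omits $D$, then $X(f)\cap D$ is empty or foliated by translates of an algebraic subgroup $G''\subset G'$ of positive dimension.*

c) *If $f$ omits $D$ and $G$ is an abelian variety, then $D$ itself is foliated by translates of such a subgroup $G''$.*

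**Corollary 2.3** *If $D$ meets every translate of every algebraic subgroup of positive dimension, then every holomorphic map $\mathbf C\to G\setminus D$ is constant, and every holomorphic map $\Delta^*\to G\setminus D$ extends to $\Delta\to\bar G$. This applies to an ample divisor in an abelian variety.*

### 2.2 Theta functions

Call a meromorphic function $\theta$ on a vector space *quasi-periodic* under a vector $\lambda$ if $\theta(x+\lambda)=e^{L(x)}\theta(x)$ for some affine function $L$. Classically, every divisor on $A$ lifts to the divisor of a meromorphic function on the universal cover of $A$ which is quasi-periodic under all periods [We]. The next lemma is Lemma 2.1 of [No2], supplemented by a growth bound.

**Lemma 2.4** *There is an entire function $\theta$ on $\mathbf C^n$ with zero set $\exp^{-1}(D)$ such that*

a) *$\theta$ is quasi-periodic under $\Lambda$, and all $\partial_i\partial_j\log\theta$ are rational functions on $G$;*

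b) *$\log|\theta(x)|\le C(1+|x|^2)$.*

*Moreover, $\theta$ can be chosen periodic under any one given $\lambda\in\Lambda$.*

**Proof for a)** The coordinate ring of the generic fiber of $p$ is a ring of Laurent polynomials over $\mathbf C(A)$, hence factorial. So $D=\operatorname{div}\varphi+p^*E$, where $\varphi$ is such a Laurent polynomial and $E$ is a divisor on $A$. Let $\vartheta$ be a classical theta function for $E$, pulled back to $\mathbf C^n$. Then $\theta=\varphi\vartheta$ has divisor $\exp^*D$, so it is entire. It is quasi-periodic under $\Lambda$. The functions $\partial_i\partial_j\log\vartheta$ descend to meromorphic, hence rational, functions on $A$. This gives a).

**Proof for b)** Let $\mathfrak t\subset\mathbf C^n$ be the Lie algebra of $T$. Splitting $\varphi$ into monomials gives a finite sum $\theta=\sum\theta_\nu$. Here each $\theta_\nu$ is quasi-periodic under $\Lambda$, and
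$$\theta_\nu(x+y)=e^{\nu(y)}\theta_\nu(x)\quad\text{for }y\in\mathfrak t,$$
with distinct linear forms $\nu$ on $\mathfrak t$. By the independence of characters, $\theta_\nu$ is a linear combination of translates of $\theta$, so it is entire.

As $A$ is compact, $\Lambda+\mathfrak t$ contains a real basis of $\mathbf C^n$, and $\theta_\nu$ is quasi-periodic under this basis. Any $x$ is reached from a fixed compact set by $O(1+|x|)$ steps along the basis vectors or their negatives. Each step multiplies $|\theta_\nu|$ by at most $e^{C(1+|x|)}$. This gives b).

For the last assertion we may assume $\lambda=(1,0,\dots,0)$. Write the corresponding affine function as $L=\alpha x_1+\beta(x_2,\dots,x_n)$, and put $Q=\alpha x_1(x_1-1)/2+x_1\beta$. Then $Q(x+\lambda)-Q(x)=L(x)$. So $\theta e^{-Q}$ is $\lambda$-periodic, and it still satisfies a) and b). $\square$

### 2.3 The Main Lemma

**Main Lemma 2.5** *Let $f:\Gamma\to G\setminus D$ be a holomorphic map which has no holomorphic extension $\Gamma\cup\{\infty\}\to\bar G$, and let $X=X(f)$. Then $\operatorname{St}(X)\cap\operatorname{St}(X\cap D)$ has positive dimension.*

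**Proof** Lift $f$ to a multivalued map $F$ to $\mathbf C^n$. After one turn around the origin, $F$ changes by some $\lambda\in\Lambda$. So $v=F'$ is single-valued, and we put $K=K(v)$.

Choose $\theta$ as in Lemma 2.4, periodic under $\lambda$, and put $\zeta_i=\partial_i\log\theta$. Then $\theta(F)$ is single-valued and has no zeros, and the $\zeta_i(F)$ are holomorphic on $\Gamma$.

Let $\mathcal O$ be the local ring of $G$ along $X$. It consists of the rational functions which are regular at some point of $f(\Gamma)$. It is stable under the $\partial_j$ and contains the $\partial_j\zeta_i$. For $\varphi\in\mathcal O$ we have $\varphi(F)\in\mathcal M$, and $\varphi(F)=0$ if and only if $\varphi$ vanishes on $X$.

*Step 1. The function*
$$u=\frac{\theta(F)'}{\theta(F)}=\sum_iF_i'\,\zeta_i(F)$$
*lies in $K$.*

Every point of the annulus $1\le|t|\le r$ is joined to $1$, inside the annulus, by a path of length at most $r+\pi$. Integrating $v$ gives a value of $F$ of size at most $CM(r)^2$. So $\log\|\theta(F)\|_r\le CM(r)^4$ by Lemma 2.4 b). Since $u$ is holomorphic, Lemma 1.1 gives
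$$|u(t)|\le Cr^2\delta^{-3}M(r+\delta)^4\quad\text{for }|t|=r.$$
Hence $u$ is moderate.

*Step 2. Some derivation over $K$ acts as a nonzero constant vector field.*

Let $\mathfrak d$ be a derivation of $\mathcal M$ which vanishes on $K$. The $dx_j$ are a basis of the module of differentials of $\mathcal O$ over $\mathbf C$. So there is a unique $\xi\in\mathcal M^n$ with
$$\mathfrak d\big(\varphi(F)\big)=\sum_j\xi_j\,(\partial_j\varphi)(F)\quad\text{for all }\varphi\in\mathcal O.\tag{2.1}$$
Define $\eta\in\mathcal M^n$ by
$$\mathfrak d\big(\zeta_i(F)\big)=\eta_i+\sum_j\xi_j\,(\partial_j\zeta_i)(F).\tag{2.2}$$
As $\mathfrak d$ varies, the pairs $(\xi,\eta)$ form an $\mathcal M$-linear subspace $V\subset\mathcal M^{2n}$.

Some element of $V$ has $\xi\ne0$. Indeed, $|v|=|f'|$ in the metric given by the frame $dx_j$, and $f$ does not extend. By Proposition 1.4, there is $\varphi\in\mathcal O$ with $\varphi(F)\notin K$. By Lemma 1.3, $\varphi(F)$ is transcendental over $K$. As we are in characteristic zero, some $\mathfrak d$ has $\mathfrak d(\varphi(F))\ne0$.

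Next, $V$ is stable under componentwise differentiation. Since $K$ is stable under $d/dt$, the commutator $[d/dt,\mathfrak d]$ is again a derivation vanishing on $K$. Let either $\varphi\in\mathcal O$ and $e=0$, or $\varphi=\zeta_i$ and $e=\eta_i$. In both cases
$$\varphi(F)'=\sum_kF_k'\,(\partial_k\varphi)(F),\qquad F_k'\in K,\quad\partial_k\varphi\in\mathcal O.$$
So (2.1) and (2.2) give
$$[d/dt,\mathfrak d]\big(\varphi(F)\big)=e'+\sum_j\xi_j'\,(\partial_j\varphi)(F)+\sum_{j,k}\xi_jF_k'\,(\partial_k\partial_j\varphi-\partial_j\partial_k\varphi)(F).$$
The last sum vanishes. Thus the commutator has the pair $(\xi',\eta')$.

Now take the basis of $V$ in reduced row echelon form. The derivative of a basis vector lies in $V$ and vanishes in all pivot positions, so it is zero. Hence $V$ has a basis of constant vectors. We may therefore fix $\mathfrak d$ such that $(\xi,\eta)\in\mathbf C^{2n}$ and $\xi\ne0$. With $\partial_\xi=\sum\xi_j\partial_j$, equation (2.1) reads $\mathfrak d(\varphi(F))=(\partial_\xi\varphi)(F)$.

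*Step 3. The group $\exp(\mathbf C\xi)$ preserves $X$ and $X\cap D$.*

If $\varphi\in\mathcal O$ vanishes on $X$, then $(\partial_\xi^k\varphi)(F)=\mathfrak d^k(0)=0$ for all $k$. So all $\partial_\xi^k\varphi$ vanish on $X$. Applying Taylor's formula to local equations of $X$, and then the identity theorem, we see that $\exp(\mathbf C\xi)$ preserves $X$.

Put $h=\partial_\xi^2\log\theta$, a rational function which is regular on $G\setminus D$. Apply $\mathfrak d$ twice to $u\in K$:
$$0=\mathfrak du=\sum_iF_i'\big(\eta_i+(\partial_\xi\zeta_i)(F)\big),\qquad 0=\mathfrak d^2u=\sum_iF_i'\,(\partial_\xi^2\zeta_i)(F)=h(F)'.$$
So $h$ is constant on $f(\Gamma)$, and hence on $X\setminus D$.

Let $x\in\mathbf C^n$ lie over $X\setminus D$. The entire function $s\mapsto\theta(x+s\xi)$ is nonzero at $s=0$, and near $0$ its logarithm has constant second derivative. It is therefore the exponential of a polynomial, and has no zeros at all. So $\exp(\mathbf C\xi)$ preserves $X\setminus D$, and hence also $X\cap D$. $\square$

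### 2.4 Proof of Theorems 2.1 and 2.2

**Proof of Theorem 2.2** Apply the Main Lemma to $t\mapsto f(1/(2t))$. Taking $D=\emptyset$ gives a). For b), let $G''$ be the identity component of $\operatorname{St}(X(f))\cap\operatorname{St}(X(f)\cap D)$.

For c), choose $x\in X(f)\setminus D$. The coset $x+G''$ misses $D$. Let $D_0$ be an irreducible component of $D$. Since $G$ is complete, $D_0+G''$ is an irreducible closed subvariety. It contains $D_0$ and misses $x$. As $D_0$ has codimension one, $D_0+G''=D_0$. $\square$

**Proof of Theorem 2.1** An entire curve in a semi-abelian variety which extends over infinity is constant. Indeed, its projection to $A$ is constant, because $\mathbf P^1$ carries no nonzero holomorphic 1-form. Its coordinates in the fiber $(\mathbf C^*)^\ell$ are then polynomials without zeros. So the Main Lemma implies:

$(*)$ *An entire curve $f$ omitting $D$ is constant if $\operatorname{St}(X(f))\cap\operatorname{St}(X(f)\cap D)$ is finite.*

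For a), let $H=\operatorname{St}^0(X(f))$, and let $q:G\to G/H$ be the quotient map. The Zariski closure of $q\circ f$ is $X(f)/H$, whose stabilizer is finite. By $(*)$ with the empty divisor, $q\circ f$ is constant. So $X(f)$ is a coset of $H$.

For b), we may assume by a) and a translation that $X(f)$ is a subgroup. Replacing $G$ by $X(f)$ and $D$ by the reduced divisor $X(f)\cap D$, we may assume that $f$ is Zariski dense. Now let $H=\operatorname{St}^0(D)$, with quotient map $q$. The Zariski dense curve $q\circ f$ omits the divisor $D/H$, whose stabilizer is finite. By $(*)$ it is constant. So $G/H$ is a single point, which does not lie in $D/H$. Hence $D=\emptyset$. $\square$

**Proof of Corollary 2.3** A nonconstant entire curve gives, by Theorem 2.1, a coset of positive dimension which misses $D$. A map from $\Delta^*$ which does not extend gives such a coset $x+G''$, as in the proof of Theorem 2.2. Finally, an ample divisor meets every projective subvariety of positive dimension. $\square$

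## 3 Appendix

We show that Proposition 1.4 also replaces the Ahlfors Lemma in the general setting of [DL]. Nothing in this section is used above.

Let $\bar W$ be a projective manifold with a normal crossing divisor $S$, and let $W=\bar W\setminus S$. Let $Y$ be a closed subvariety of the bundle of lines in $T_{\bar W}(-\log S)$. Let $L$ be the restriction to $Y$ of the dual of the tautological line bundle.

The *stable basic locus* $B\subset Y$ is the following Zariski closed set. A point belongs to $B$ if, for every $m\ge1$, it is a base point of $|mL|$ or a non-isolated point of its fiber under the map defined by $|mL|$. For a nonconstant curve $g$ in $W$, let $g_{[1]}$ be its lift by tangent lines.

**Theorem 3.1** *Let $g:\Gamma\to W$ be a nonconstant holomorphic map such that $g_{[1]}(\Gamma)$ lies in $Y$ but not in $B$. Then $g$ extends holomorphically to $\Gamma\cup\{\infty\}\to\bar W$, and $g$ is not the restriction of an entire curve in $W$.*

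**Proof** Choose $m$ and a point $y$ of $g_{[1]}(\Gamma)$ which is not a base point of $|mL|$ and is isolated in its fiber. Let $s_1,\dots,s_d$ be a basis of $H^0(Y,mL)$. Evaluating these sections on $(g')^{\otimes m}$ gives a holomorphic map $v:\Gamma\to\mathbf C^d$ with $v\not\equiv0$. Since $Y$ is compact, $|v|\le C|g'|^m$.

The Zariski closure $Z$ of $g_{[1]}(\Gamma)$ is irreducible and contains $y$. So the map defined by $|mL|$ is generically finite on $Z$, and $\mathbf C(Z)$ is algebraic over the field generated by the ratios of the $s_j$. Along the curve these are the ratios of the $v_j$. By Lemma 1.3, hypothesis (ii) of Proposition 1.4 holds.

If the crossings of $S$ are not simple, we make them so by blowing up over $S$. Logarithmic forms pull back to logarithmic forms, so hypothesis (i) persists. Thus $g$ extends and $v=O(|t|^{-m})$. If $g$ came from an entire curve, $v$ would be entire and hence zero, a contradiction. $\square$

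In the notation of [DL], take $\bar W=\bar P_{k-1}V$ and $g=f_{[k-1]}$, so that $g_{[1]}=f_{[k]}$. With $Y=\bar P_kV$ we obtain Theorem 4.3 b), c) of [DL]. With $Y\subset\bar P_kV$ arbitrary we obtain the supplement to that theorem, and $\operatorname{Sing}(Y)$ need not be added to the exceptional locus.

## References

[Ax] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971), 252–268.

[Bl] A. Bloch, *Sur les systèmes de fonctions uniformes satisfaisant à l'équation d'une variété algébrique dont l'irrégularité dépasse la dimension*, J. Math. Pures Appl. 5 (1926), 19–66.

[Bo] É. Borel, *Sur les zéros des fonctions entières*, Acta Math. 20 (1897), 357–396.

[DL] G. Dethloff, S. Lu, *Logarithmic jet bundles and applications*, Osaka J. Math. 38 (2001), 185–237; arXiv:math/0001093.

[DLSZ] Y. Deng, S. Lu, R. Sun, K. Zuo, *Picard theorems for moduli spaces of polarized varieties*, arXiv:1911.02973.

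[GG] M. Green, P. Griffiths, *Two applications of algebraic geometry to entire holomorphic mappings*, The Chern Symposium 1979, Springer, 1980, 41–74.

[Ii] S. Iitaka, *Logarithmic forms of algebraic varieties*, J. Fac. Sci. Univ. Tokyo Sect. IA 23 (1976), 525–544.

[Ka] Y. Kawamata, *On Bloch's conjecture*, Invent. Math. 57 (1980), 97–100.

[Ko] E. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

[No1] J. Noguchi, *Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties*, Nagoya Math. J. 83 (1981), 213–233.

[No2] J. Noguchi, *On holomorphic curves in semi-abelian varieties*, Math. Z. 228 (1998), 713–721; arXiv:math/9604223.

[NWY] J. Noguchi, J. Winkelmann, K. Yamanoi, *The second main theorem for holomorphic curves into semi-abelian varieties*, Acta Math. 188 (2002), 129–161.

[Oc] T. Ochiai, *On holomorphic curves in algebraic varieties with ample irregularity*, Invent. Math. 43 (1977), 83–96.

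[Pi] A. Pillay, *Notes on Lie derivatives, algebraic D-varieties, and Ax's theorem*, arXiv:2605.12670.

[SY] Y.-T. Siu, S.-K. Yeung, *A generalized Bloch's theorem and the hyperbolicity of the complement of an ample divisor in an abelian variety*, Math. Ann. 306 (1996), 743–758.

[Wa] Z. Wang, *Holomorphic maps from $\mathbf C^p$ into semi-abelian varieties*, arXiv:2609.05768.

[We] A. Weil, *Introduction à l'étude des variétés kählériennes*, Hermann, 1958.
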